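\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Critical fluctuations of mean field models with arbitrary disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the dynamics of critical fluctuations of the noisy Kuramoto model for every law of the frequencies, with no assumption on symmetry, support or moments. At the synchronization threshold the time scale is $N^{1/2}$ if all critical eigenvalues are simple, and $N^{1/5}$ otherwise. In the first case the limit is a system of stochastic Stuart-Landau equations, and the disorder produces random growth rates unless it is constant or has two close atoms of equal mass. Up to translation, exactly one law gives no radial drift; for that law we find a quintic limit on the time scale $N^{2/3}$. For the Curie-Weiss model with an arbitrary symmetric random field we follow the fluctuations up to their nonlinear time scale, which is $N^{k/(2k+1)}$ at a critical point of order $k$.
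\end{abstract}

\tableofcontents

\section{Introduction}

On bounded time intervals, a system of $N$ particles with mean field interaction follows a deterministic McKean-Vlasov equation, up to Gaussian errors of order $N^{-1/2}$. Suppose the system starts from a stationary solution whose linearization has eigenvalues on the imaginary axis. Then the errors build up along the corresponding directions, and one has to rescale space and time to see their limit. Without disorder, one typically finds fluctuations of size $N^{-1/4}$, evolving on the time scale $N^{1/2}$ as a diffusion with cubic drift \cite{Daw,CE}.

The effect of an i.i.d.\ environment with law $\mu$ was studied by Collet and Dai Pra \cite{CDP} in two models.
\begin{itemize}
\item \emph{Curie-Weiss model.} If $\mu$ is even and has finite support, the critical fluctuation grows linearly, with a Gaussian slope, on the time scale $N^{1/4}$.
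\item \emph{Kuramoto model.} If $\mu=\frac12(\delta_w+\delta_{-w})$ with $w<\frac12$, the scales are those of the homogeneous model and the limit is a planar diffusion with cubic drift.
\end{itemize}
In this paper we remove these restrictions on the support, and for rotators also the symmetry. For the Kuramoto model, Theorem \ref{K} covers every $\mu$ and every critical coupling. Together with Proposition \ref{coef} and Theorem \ref{tri}, it gives the following list at the synchronization threshold. Here a law is called \emph{exceptional} if it is a translate of $\frac12(\delta_w+\delta_{-w})$ with $0\le w<\frac12$.
\begin{center}
\begin{tabular}{llll}
case & size & time & drift of the limit\\ \hline
simple eigenvalues, $\mu$ not exceptional & $N^{-1/4}$ & $N^{1/2}$ & random growth, cubic\\
$\mu$ exceptional, $w^2\ne\frac18$ & $N^{-1/4}$ & $N^{1/2}$ & random rotation, cubic\\
$\mu$ exceptional, $w^2=\frac18$ & $N^{-1/6}$ & $N^{2/3}$ & quintic, in a rotating frame\\
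a double eigenvalue & $N^{-1/5}$ & $N^{1/5}$ & cubic, second order in time
\end{tabular}
\end{center}
Thus, when the eigenvalues are simple, the laws treated in \cite{CDP} are the only ones for which the sample of frequencies does not affect the growth rates. Even for them it affects the phase, through a term that is missing in \cite{CDP}; see Remark \ref{corr}. For the Curie-Weiss model, Theorem \ref{CW} shows that the linear growth is the initial part of a nonlinear motion on a longer time scale, generically $N^{1/3}$.

The proofs have three ingredients.
\begin{itemize}
\item For rotators, we bound moments of each Fourier mode uniformly over bounded test functions of the frequency. This replaces the Hilbert space estimates of \cite{CDP}, and needs no information on $\mu$.
\item Quadratic terms are removed by correctors. This is the method of \cite{PSV}, used in the same context in \cite{CDP}.
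\item For spins, the non-critical directions are controlled by entropy production, as in \cite{GPV}. Entropy methods are applied to critical fluctuations without disorder in \cite{DL}.
\end{itemize}

Some related work should be mentioned. The linear theory of the noisy Kuramoto model is due to Strogatz and Mirollo \cite{SM}, and its deterministic amplitude equations are studied in \cite{BNS,Cr,BPS}. Noisy amplitude equations for finite $N$ are derived formally by Pikovsky and Ruffo \cite{PR} and by Majumder, Barr\'e and Gupta \cite{MBG}. The latter authors treat one critical mode and conjecture that their equation is asymptotically exact; in deriving it they replace the empirical law of the frequencies by $\mu$, and discuss sampling effects separately. Theorem \ref{K} proves an equation of this type at criticality, and shows that the sampling term has the same order as the others. Sample dependence is known to govern finite-size scaling in the noiseless model \cite{HCTP}, and to produce traveling waves in the synchronized phase \cite{LP}. Hopf points without disorder are treated in \cite{DT,AD}. For the random field Curie-Weiss model, static fluctuations are in \cite{AP} and path-space moderate deviations for two-valued fields are in \cite{CK}.

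All our limits are taken under the joint law of environment and dynamics. We do not describe what happens after a limit process explodes, nor the invariant measure of the finite system.

Throughout, $\mu_N$ is the empirical law of the environment, $\mu(g)=\int g\,d\mu$, and $\|g\|$ is the supremum norm. Test functions are Borel.

\section{The Random Curie-Weiss Model}

\subsection{Description of the Model}

Let $\mu\neq\delta_0$ be an even probability on $\mathbb R$, and let $\eta_1,\dots,\eta_N$ be i.i.d.\ with law $\mu$. Fix $\beta>0$. Given the fields, $\sigma(t)\in\{-1,1\}^N$ is the Markov chain in which spin $j$ flips at rate
\[
c_j(\sigma)=e^{-\beta\sigma_j(m+\eta_j)},\qquad m=\frac1N\sum_j\sigma_j .
\]
It is reversible for the weights $\exp(\beta Nm^2/2+\beta\sum_j\eta_j\sigma_j)$. At time $0$ the spins are independent given the fields, with means $\tanh\beta\eta_j$.

\subsection{Limiting Dynamics}

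Stationary solutions of the McKean-Vlasov equation correspond to fixed points of $\Phi(u)=\mu(\tanh\beta(u+\eta))$, see \cite{DH}. Our initial condition corresponds to $u=0$. It is critical when
\begin{equation}\label{cwcrit}
\Phi'(0)=\beta\,\mu(\cosh^{-2}\beta\eta)=1 .
\end{equation}
The function $\Phi$ is odd, bounded and real analytic. Under \eqref{cwcrit} there are therefore an integer $k\ge1$, the \emph{order} of the critical point, and $b\ne0$ such that
\[
\Phi(u)-u=-b\,u^{2k+1}+O(u^{2k+3}).
\]

\subsection{Dynamics of Critical Fluctuations}

Some limits in this paper explode, so we use the following terminology.

\begin{definition}
Let $Y^N$ be processes in a Euclidean space, and $\varsigma^N_L=\inf\{t:|Y^N(t)|\ge L\}$. We say that $Y^N$ \emph{converges up to explosion} to $Y$ if, for all but countably many $L$, $Y^N(\cdot\wedge\varsigma_L^N)$ converges in law, locally uniformly in time, to $Y$ stopped in the same way. Further processes $Z^N$ \emph{collapse} if, for all $L$ and $t_0$, the supremum of $|Z^N|$ on $[0,t_0\wedge\varsigma^N_L]$ tends to $0$ in probability. They \emph{collapse in mean square} if this holds for the integral of $|Z^N|^2$.
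\end{definition}

If $Y$ does not explode, the stopping can be dropped. Set $\Gamma=\beta\mu(\cosh^{-3}\beta\eta)$ and $H_N=\sqrt N\,\mu_N(\tanh\beta\eta)$. Then $H_N$ converges in law to a centered Gaussian variable $H$ with variance $\mu(\tanh^2\beta\eta)$.

\begin{theorem}\label{CW}
Assume \eqref{cwcrit} and let $\frac1{4k+2}\le s<\frac12$. Jointly with $H_N$, the process $Y^N(t)=N^s\,m(N^{1/2-s}t)$ converges up to explosion to the solution of
\[
\Gamma\,\dot Y=2H-2b\,\one_{\{s=1/(4k+2)\}}\,Y^{2k+1},\qquad Y(0)=0 .
\]
For every bounded $g$, the process
\[
N^s\Big[\frac1N\sum_j\sigma_jg(\eta_j)-\mu(g\tanh\beta\eta)-\beta\mu(g\cosh^{-2}\beta\eta)\,m\Big],
\]
evaluated at time $N^{1/2-s}t$, collapses.
\end{theorem}

The choice $s=\frac14$ gives \cite[Theorem 2.3]{CDP} without the assumption of finite support. If $s=\frac1{4k+2}$ and $b>0$, the limit relaxes to $(H/b)^{1/(2k+1)}$, in agreement with the static scaling of \cite{AP}. For two-valued fields, the nonlinear term is the drift in the rate functions of \cite{CK}, whose range of scales stops just short of this one.

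\section{The Random Kuramoto Model}

\subsection{Description of the Model}

Now let $\mu$ be any probability on $\mathbb R$, and let $\omega_1,\dots,\omega_N$ be i.i.d.\ with law $\mu$. For $\theta>0$, the rotators $x_j\in\mathbb R/2\pi\mathbb Z$ solve
\[
dx_j=\Big[\omega_j+\frac\theta N\sum_l\sin(x_l-x_j)\Big]dt+dB_j .
\]
The $B_j$ are standard Brownian motions and the $x_j(0)$ are uniform; these and the frequencies are all independent. We write $\kappa=\theta/2$ and, for bounded $g:\mathbb R\to\mathbb C$,
\[
X_k[g](t)=\frac1N\sum_jg(\omega_j)e^{ikx_j(t)},\qquad r=X_1[1].
\]

\subsection{Limiting Dynamics}

The uniform law is stationary for the McKean-Vlasov equation. Its linear stability is governed \cite{SM} by the zeros of
\[
D(\lambda)=1-\kappa\mu(f_\lambda),\qquad f_\lambda(\omega)=\frac1{\lambda+\frac12-i\omega},\qquad \Re\lambda>-\tfrac12 .
\]
We call $\theta$ \emph{critical} if $D$ has a zero on the imaginary axis and none to the right of it. The \emph{synchronization threshold} $\theta_c$ is the infimum of those $\theta$ for which $D$ has a zero with $\Re\lambda\ge0$.

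Let $\theta$ be critical. By dominated convergence, $D(\lambda)\to1$ as $|\lambda|\to\infty$ in $\Re\lambda\ge-\frac14$. Hence the set $\Lambda$ of imaginary zeros is finite. For $a\in\Lambda$ define $n_a\geq 1$ and $D_a\ne0$ by $D(\lambda)\sim D_a(\lambda-a)^{n_a}$ as $\lambda\to a$, and put
\[
n=\max_{a\in\Lambda}n_a,\qquad\Lambda_*=\{a\in\Lambda:n_a=n\}.
\]

\begin{lemma}\label{thr}
For every $\mu$, the threshold $\theta_c$ belongs to $[1,\infty)$ and is critical. At $\theta=\theta_c$ one has $n\le2$.
\end{lemma}

\subsection{Dynamics of Critical Fluctuations}

The scales of time and space are
\begin{equation}\label{scales}
T=N^{1/(3n-1)},\qquad\eps=T^{-n/2}.
\end{equation}
For $a\in\Lambda$ and $1\le l\le n_a$ define
\[
A_{a,l}=\frac{(-1)^{l-1}}{D_a}X_1[f_a^l],\qquad V^N_{a,l}(t)=\eps^{-1}T^{n-l}e^{-aTt}A_{a,l}(Tt).
\]
For $a\in\Lambda_*$ we abbreviate $A_a=A_{a,n}$ and $V_a=V_{a,n}$. The environment enters through
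\[
\zeta_a^N=\kappa\sqrt N\,(\mu_N-\mu)(f_a).
\]
By the Central Limit Theorem, $\zeta^N$ converges to a centered Gaussian vector $\zeta$, whose real and imaginary parts have the covariances of those of $(\kappa f_a)_{a\in\Lambda}$ under $\mu$. Finally, for $a,c,h\in\Lambda$ let
\[
G_{ach}=\kappa^3\mu(f_af_cf_\nu),\qquad\nu=\tfrac12(1+a+h).
\]
Complex Brownian motions are normalized by $E|W(t)|^2=t$.

\begin{theorem}\label{K}
Let $\mu$ be any probability on $\mathbb R$ and let $\theta$ be critical. Jointly with $\zeta^N$, the process $V^N=(V^N_{a,l})$ converges up to explosion to the solution, with $V(0)=0$, of
\begin{equation}\label{limit}
\begin{aligned}
D_a\,dV_{a,1}&=\Big[\one_{\{n=1\}}\zeta_aV_a-\sum_{\substack{b,c,h\in\Lambda_*\\ b+c-h=a}}G_{ach}V_bV_c\overline{V_h}\Big]dt+\frac2{\sqrt\theta}\,dW_a,\\
dV_{a,l}&=V_{a,l-1}\,dt,\qquad 2\le l\le n_a .
\end{aligned}
\end{equation}
Here the $W_a$ are independent complex Brownian motions, independent of $\zeta$. For bounded $g$ and $k\ge2$, the processes
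\begin{equation}\label{rest}
\eps^{-1}X_1[g](Tt)-\sum_{a\in\Lambda_*}\kappa\mu(gf_a)e^{aTt}V_a^N(t),\qquad\eps^{-1}X_k[g](Tt)
\end{equation}
collapse in mean square. They collapse if $\mu(|\omega|^q)<\infty$ for some $q>0$.
\end{theorem}

Since $\kappa\mu(f_a)=1$, the order parameter $r(Tt)$ is approximated by $\eps\sum_{a\in\Lambda_*}e^{aTt}V_a^N(t)$. The next result describes the drift in \eqref{limit}.

\begin{proposition}\label{coef}
Let $\theta$ be critical and $a\in\Lambda$.
\begin{enumerate}
\item[(i)] $G_{aaa}=\kappa^2\big(2D'(a)-4D(a+\frac12)\big)$. In particular $G_{aaa}\ne0$ whenever $n_a\ge2$.
\item[(ii)] If $n=1$, the growth rate $\Re(\zeta_a/D_a)$ has positive variance if and only if $\mu$ is not exceptional.
\item[(iii)] If $\mu$ is even and unimodal, then $\theta=\theta_c=2/\mu(f_0)$, $\Lambda=\{0\}$, $n=1$, $D_0>0$ and $G_{000}>0$. The limit does not explode.
\end{enumerate}
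\end{proposition}

For the law considered in \cite{CDP} we obtain the whole range of $w$. Let $\bar\omega_N=\frac1N\sum_j\omega_j$, and let $Z$ be the standard Gaussian limit of $\sqrt N\,\bar\omega_N/w$.

\begin{corollary}\label{two}
Let $\mu=\frac12(\delta_w+\delta_{-w})$, $w>0$, and $\theta=\theta_c=(1+4w^2)\wedge2$.
\begin{enumerate}
\item[(i)] If $w<\frac12$, then $\Lambda=\{0\}$, $n=1$, and $U=(1-4w^2)V_0$ solves
\[
dU=\Big[\frac{iw\theta Z}{1-4w^2}-\frac{\theta^2(1-8w^2)}{4(1-4w^2)^3(1+w^2)}|U|^2\Big]U\,dt+\sqrt\theta\,dW .
\]
\item[(ii)] If $w=\frac12$, then $\Lambda=\{0\}$, $n=2$, and the limit $V$ of $N^{1/5}r(N^{1/5}t)$ solves
\[
dV=\dot V\,dt,\qquad d\dot V=\tfrac25|V|^2V\,dt+\tfrac1{\sqrt2}\,dW .
\]
\item[(iii)] If $w>\frac12$, then $\Lambda=\{\pm i\Omega\}$ with $\Omega^2=w^2-\frac14$, $n=1$, and
\[
dV_\pm=\Big[\pm\frac{wZ}{2\Omega}-p_\pm|V_\pm|^2-q_\pm|V_\mp|^2\Big]V_\pm\,dt+\frac w{\sqrt2\,\Omega}\,dW_\pm .
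\]
The constants, given in \eqref{pq}, satisfy $\Re p_\pm=\frac{12+64w^2}{9+64w^2}$ and $\Re q_\pm=\frac1{2(1+w^2)}$. The limit does not explode.
\end{enumerate}
\end{corollary}

\begin{remark}\label{corr}
The process $U$ is the complex form of the pair in \cite[Theorem 3.2]{CDP}, and the cubic term and the noise agree with that theorem. The term containing $Z$ does not appear there. It comes from the zero Fourier mode $N^{1/4}\bar\omega_N$, which is left out when the quadratic part of the generator is expanded. This mode has order $N^{-1/4}$, but it is multiplied by $N^{1/4}$. The equation of \cite{CDP} therefore describes $U$ in a frame rotating at a random speed, and gives the correct law for $|U|$.
\end{remark}

By Proposition \ref{coef} and Corollary \ref{two}(i), the radial drift in \eqref{limit} is trivial only when $\mu$ is exceptional with $w^2=\frac18$. In this case the nonlinearity acts on a longer time scale.

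\begin{theorem}\label{tri}
Let $\mu=\frac12(\delta_w+\delta_{-w})$ with $w^2=\frac18$, and $\theta=\frac32$. Then
\[
N^{1/6}\exp\big(-3i\bar\omega_NN^{2/3}t\big)\,r(N^{2/3}t)
\]
converges in law, locally uniformly in time, to the solution of
\[
dV=-\tfrac{27}{19}|V|^4V\,dt+\sqrt6\,dW,\qquad V(0)=0 .
\]
\end{theorem}

\section{Collapsing processes}\label{tools}

We collect here two elementary tools. Let $T=T_N\ge1$, and let $\tau=\tau_N\le t_0T$ be stopping times. For a process $Y$ we write $Y=O(\delta)$ if
\[
\sup_{t\ge0}\|Y(t)\one_{\{t<\tau\}}\|_{L^p}\le C_p\,\delta\qquad\text{for every }p<\infty,
\]
with $C_p$ independent of $N$. By H\"older's inequality, $O(\delta)O(\delta')=O(\delta\delta')$. If $dY=F\,dt+dM$ with $M$ a continuous martingale, we call $F$ the \emph{drift} of $Y$ and $d\langle M,\overline M\rangle/dt$ its \emph{variance rate}.

\begin{lemma}\label{avg}
If $Y$ and its drift $F$ are $O(\delta)$, and its variance rate is $O(\delta'^2)$, then
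\[
E\sup_{t\le\tau}\Big|\int_0^tF\,ds\Big|\le C(\delta T^{1/4}+\delta'T^{1/2}).
\]
\end{lemma}

\begin{proof}
For $t<\tau$ and $j=\lfloor t\rfloor$, the integral is bounded by
\[
|Y(0)|+|Y(j)|+\int_j^{j+1}|F|\one_{\{s<\tau\}}ds+|M(j)-M(0)| .
\]
The maximum of $t_0T+1$ variables with $L^4$ norm at most $C\delta$ has $L^4$ norm at most $C\delta T^{1/4}$. This handles the first three terms. Doob's inequality handles the last.
\end{proof}

\begin{lemma}\label{conv}
Let $F(z,y)$ be a polynomial map and $z^N$ random vectors. Suppose that for all $L,t_0$ there are continuous processes $W^N$ such that $(z^N,W^N)$ converges in law to $(z,W)$, and
\[
\sup_{t\le t_0\wedge\varsigma_L^N}\Big|Y^N(t)-\int_0^tF(z^N,Y^N)\,ds-W^N(t)\Big|\to0
\]
in probability. Then, jointly with $z^N$, $Y^N$ converges up to explosion to the solution of $Y(t)=\int_0^tF(z,Y)\,ds+W(t)$.
\end{lemma}

\begin{proof}
Replace $y$ in $F$ by its projection on the ball of radius $L$. The solution $\hat Y^N$ of the modified equation is a continuous function of $(z^N,W^N)$, so it converges in law. By Gronwall's lemma, $Y^N-\hat Y^N\to0$ uniformly on $[0,t_0\wedge\varsigma^N_L]$ in probability. For all but countably many $L'<L$, stopping at level $L'$ is almost surely continuous at the limit, and the stopped limit is $Y$ stopped at $L'$.
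\end{proof}

\section{Proofs for the Random Curie-Weiss Model}

\subsection{Preliminaries}

In this section $\eps=N^{-s}$ and $T=\eps\sqrt N$, and the symbol $O$ has its usual meaning. Note that $T$ is a positive power of $N$ and $\eps^{2k+1}\le N^{-1/2}$. Fix $L$ and $t_0$, and let $\Phi_N(u)=\mu_N(\tanh\beta(u+\eta))$.

Apply the inequality $\sup_{[-1,1]}\varphi^2\le C\int_{-1}^1(\varphi^2+\varphi'^2)$ to $\varphi=\Phi_N'-\Phi'$. By Chebyshev's inequality, the event
\[
|H_N|\le K,\qquad\sup_{|u|\le1}|\Phi_N'(u)-\Phi'(u)|\le KN^{-1/2}
\]
has probability at least $1-C/K^2$. It suffices to argue for fixed fields in this event, with constants depending on $K$. For $|u|\le3L\eps$ we then have
\begin{equation}\label{Phi}
\Phi_N(u)-u=H_NN^{-1/2}-bu^{2k+1}+O(\eps N^{-1/2})=O(N^{-1/2}).
\end{equation}

Let $P_u$ be the product law with means $\tanh\beta(u+\eta_j)$, and let $\Sigma=\{|m|\le3L\eps\}$. Then $P_0(\Sigma)\to1$ by Chebyshev's inequality. Since we only follow the chain until $|m|$ reaches $L\eps$, we may start it from $P_0(\cdot\,|\,\Sigma)$ and suppress the jumps that leave $\Sigma$. We keep the notation $c_j$ for the modified rates. They are reversible for
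\[
\pi(\sigma)=\mathcal Z^{-1}\one_\Sigma\,e^{\beta Nm^2/2}P_0(\sigma).
\]
Let $h_t$ be the density with respect to $\pi$ of the law at time $t$.

\begin{lemma}\label{dens}
For large $N$, $h_0\le e^{CT}$ and $\pi(\sigma)\le e^{CT}P_{m(\sigma)}(\sigma)$.
\end{lemma}

\begin{proof}
We have $P_u(\sigma)=P_0(\sigma)\exp(\beta Num-\beta N\int_0^u\Phi_N)$. Take $u=m$ and use \eqref{Phi}. On $\Sigma$ this gives
\[
e^{\beta Nm^2/2}P_0(\sigma)=P_m(\sigma)\exp\Big(\beta N\int_0^m(\Phi_N(u)-u)\,du\Big)\le e^{CT}P_m(\sigma).
\]
Since $m$ takes at most $N+1$ values, $P_0(\Sigma)\le\mathcal Z\le(N+1)e^{CT}$. Both bounds follow, as $h_0\le\mathcal Z/P_0(\Sigma)$.
\end{proof}

\subsection{Collapsing Terms}

Put $a_j=\beta(m+\eta_j)$ and, for bounded real $g$,
\[
\Delta[g]=\frac1N\sum_jg(\eta_j)(\sigma_j-\tanh a_j).
\]

\begin{lemma}\label{Delta}
In probability, $\eps^{-1}\sup_{t\le t_0T}|\Delta[g](t)|\to0$. Moreover
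\[
E\int_0^{t_0T}\one_{\{|m|\le L\eps\}}\Delta[g]^2\,dt\le\frac{CT}{N\eps}.
\]
\end{lemma}

\begin{proof}
Write $\Delta=\Delta[g]$. Let $\sigma^j$ be $\sigma$ with spin $j$ flipped, and $\nabla_jF=F(\sigma^j)-F(\sigma)$.

\emph{Step 1.} Fix $\delta>0$ and let $B=\{|\Delta|>\delta\eps\}$. On $\{m=u\}$, $\Delta$ coincides with an average of independent bounded variables that are centered under $P_u$. Hoeffding's inequality, Lemma \ref{dens} and $N\eps^2=T^2$ give
\[
\pi(B)\le2(N+1)e^{CT-cT^2}
\]
for some $c>0$. By reversibility, $\pi(c_j^2)=\pi(c_j(\sigma)c_j(\sigma^j))\le1$. So the stationary chain jumps out of $B$ at mean rate at most $\sum_j\pi(\one_Bc_j)\le N\pi(B)^{1/2}$. A path that visits $B$ either ends in $B$ or jumps out of it. Hence our chain visits $B$ before time $t_0T$ with probability at most
\[
e^{CT}\big(\pi(B)+t_0TN\pi(B)^{1/2}\big)\to0 .
\]

\emph{Step 2.} Let $\psi=\sqrt{h_t}$ and $\mathcal D_t=\sum_j\pi(c_j(\nabla_j\psi)^2)$. The inequality $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$ gives $\frac d{dt}\pi(h_t\log h_t)\le-2\mathcal D_t$. By Lemma \ref{dens},
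\begin{equation}\label{entr}
\int_0^\infty\mathcal D_t\,dt\le CT .
\end{equation}
Let $\chi\in[0,1]$ be a Lipschitz function of $m/\eps$, equal to $1$ for $|m|\le L\eps$ and to $0$ for $|m|\ge2L\eps$. Where $\chi\ne0$ no jump is suppressed, and
\begin{equation}\label{cj}
\sigma_j-\tanh a_j=\frac{\sigma_jc_j}{\cosh a_j}.
\end{equation}
Set $F_j=\chi\Delta/\cosh a_j$ and $I=\pi(h_t\chi\Delta^2)$. By \eqref{cj} and reversibility,
\[
I=\frac1N\sum_jg(\eta_j)\pi(c_j\sigma_j\psi^2F_j)=-\frac1{2N}\sum_jg(\eta_j)\pi\big(c_j\sigma_j\nabla_j(\psi^2F_j)\big).
\]
Expand
\[
\nabla_j(\psi^2F_j)=2\psi F_j\nabla_j\psi+F_j(\nabla_j\psi)^2+\psi(\sigma^j)^2\nabla_jF_j .
\]
Since $c_j\le2\cosh a_j$, we have $c_jF_j^2\le2\chi\Delta^2$ and $c_j|\nabla_jF_j|\le C/(N\eps)$. Also $|F_j|\le C$. Use Cauchy-Schwarz in the first term and reversibility in the third. We obtain
\[
I\le C\sqrt{I\mathcal D_t/N}+C\mathcal D_t/N+C/(N\eps),
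\]
and hence $I\le C\mathcal D_t/N+C/(N\eps)$. Integrate in time and apply \eqref{entr}.
\end{proof}

\subsection{Identification of the Limit and Convergence}

\paragraph{Proof of Theorem \ref{CW}.}
We have $\frac1N\sum_j\sigma_jg(\eta_j)=\Delta[g]+\mu_N(g\tanh\beta(m+\eta))$. Expand the last term to first order in $m$. The collapse statement follows from Lemma \ref{Delta}, the Central Limit Theorem for $\mu_N(g\tanh\beta\eta)$, and the Law of Large Numbers for $\mu_N(g\cosh^{-2}\beta\eta)$.

Let $U=\frac1N\sum_j\sigma_j/\cosh\beta\eta_j$. Since $\mu$ is even, we have just shown that $\eps^{-1}U(Tt)-\Gamma Y^N(t)$ collapses. The drift of $\sigma_j$ is $-2\sigma_jc_j$. Use \eqref{cj} together with
\[
\frac{\cosh a_j}{\cosh\beta\eta_j}=\cosh\beta m+\tanh\beta\eta_j\,\sinh\beta m,\qquad\Delta[1]=m-\Phi_N(m).
\]
As long as $|m|<L\eps$, this gives
\[
dU=2\cosh(\beta m)\,(\Phi_N(m)-m)\,dt-2\sinh(\beta m)\,\Delta[\tanh\beta\eta]\,dt+dM .
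\]
The martingale $M$ has predictable variance rate $4N^{-2}\sum_jc_j\cosh^{-2}\beta\eta_j\le C/N$.

Integrate up to time $T(t\wedge\varsigma_L^N)$ and divide by $\eps$. The martingale contributes $O(T^{-1/2})$ in $L^2$, uniformly in $t\le t_0$. By Lemma \ref{Delta}, the second term contributes at most $CT(N\eps)^{-1/2}=C\sqrt\eps$ in $L^1$. Also $U(0)/\eps\to0$ in probability. By \eqref{Phi}, it follows that
\[
\Gamma Y^N(t)-2\int_0^t\big(H_N-b\sqrt N\eps^{2k+1}(Y^N)^{2k+1}\big)\,ds
\]
collapses. Now $\sqrt N\eps^{2k+1}$ equals $1$ if $s=\frac1{4k+2}$, and tends to $0$ otherwise. Lemma \ref{conv} with $W^N=0$ concludes the proof. \qed

\section{Proofs for the Random Kuramoto Model}

\subsection{Preliminaries}

\paragraph{Proof of Lemma \ref{thr}.}
For $\Re\lambda\ge0$ we have $|f_\lambda|\le2$, so $\theta_c\ge1$. As $\kappa\to\infty$, $\lambda\mu(f_\lambda)\to1$ uniformly on the circle $|\lambda-\kappa|=\kappa/2$. By Rouch\'e's theorem, $\lambda D(\lambda)$ has a zero inside this circle for large $\kappa$, so $\theta_c<\infty$. Zeros with $\Re\lambda\ge0$ stay bounded for bounded $\theta$, and zeros depend continuously on $\theta$. Hence $\theta_c$ is critical.

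Take $D$ at $\theta_c$. The zeros for the coupling $\theta<\theta_c$ are the solutions of $D(\lambda)=1-\theta_c/\theta$. As $\theta\uparrow\theta_c$, those near $a$ form asymptotically a regular $n_a$-gon centered at $a$. If $n_a\ge3$, one of them has positive real part, contrary to the definition of $\theta_c$. \qed

\medskip
From now on $\theta$ is critical. For $a\in\Lambda$ we have $\kappa\mu(f_a)=1$, and differentiating $D$ gives $\mu(f_a^l)=0$ for $2\le l\le n_a$. The identity $f_af_\lambda=(f_a-f_\lambda)/(\lambda-a)$ then yields, by induction on $l$,
\begin{equation}\label{res}
\kappa\mu(f_a^lf_\lambda)=\frac{(-1)^{l-1}D(\lambda)}{(\lambda-a)^l},\qquad1\le l\le n_a .
\end{equation}
In particular $\kappa\mu(f_af_c)=\one_{\{a=c\}}D'(a)$ for $c\in\Lambda$. Applying the same identity to $f_cf_\nu$, we get
\begin{equation}\label{G}
G_{ach}=\frac{\kappa^2}{\nu-c}\Big[\one_{\{a=c\}}D'(a)-\frac{D(\nu)}{\nu-a}\Big].
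\end{equation}

\paragraph{Proof of Proposition \ref{coef}.}
(i) The formula is \eqref{G} with $\nu=a+\frac12$. Criticality implies $D(a+\frac12)\ne0$.

(ii) The variance vanishes if and only if $\Re(f_a/D_a)$ is constant on the support of $\mu$. The map $f_a$ is injective and takes values in a circle, which meets a line in at most two points. So only laws with one or two atoms need be considered, and a Dirac mass gives $\zeta=0$. Translating $\mu$ only translates the zeros along the imaginary axis. We may thus assume that $\mu$ gives mass $(1\pm\xi)/2$ to $\pm w$. Then
\begin{equation}\label{P}
D(\lambda)=\frac{\lambda^2+(1-\kappa)\lambda+\frac14+w^2-\kappa(\frac12+iw\xi)}{(\lambda+\frac12)^2+w^2},\qquad\frac{f_a(w)-f_a(-w)}{D_a}=\frac{2iw}{2a+1-\kappa}.
\end{equation}
The last quantity is imaginary exactly when $a=0$. This forces $\xi=0$ and $2\kappa=1+4w^2$. The other root of the numerator is then $\kappa-1$, which must be negative, so $w<\frac12$. Conversely, if $\xi=0$ and $w<\frac12$, the only possible imaginary zero is $0$.

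(iii) The law $\mu$ is a mixture of uniform laws on intervals $[-w,w]$, $w\geq0$. For such a law, with the obvious limits at $w=0$,
\[
\Im\mu(f_{i\Omega})=\frac1{4w}\log\frac{\frac14+(w-\Omega)^2}{\frac14+(w+\Omega)^2},\qquad\mu(f_0^2)=\frac4{1+4w^2},
\]
\[
\mu(f_0^2f_{1/2})=\frac8{1+4w^2}-\frac4w\arctan\frac w{1+2w^2}\ge\frac4{(1+4w^2)(1+2w^2)}.
\]
The first quantity has the strict sign of $-\Omega$ when $\Omega\ne0$. These signs persist under mixing. So $\Lambda=\{0\}$, which determines $\theta$, and $D_0=\kappa\mu(f_0^2)>0$, $G_{000}>0$. Given $\zeta$, $|V|^2$ is a Lyapunov function. \qed

\paragraph{Proof of Corollary \ref{two}.}
We insert \eqref{P} with $\xi=0$, and \eqref{G}, in Theorem \ref{K}. The values of $\theta_c$, $\Lambda$ and $n$ are read from the numerator of $D$.

For $w<\frac12$ one finds $\kappa D_0=1-4w^2$, $\zeta_0=2iwZ$ and $G_{000}=\kappa(1-8w^2)/(1+w^2)$. For $w=\frac12$ one finds $D_0=2$ and $G_{000}=-4D(\frac12)=-\frac45$. For $w>\frac12$ and $a=\pm i\Omega$ one finds $D_a=4a/(1+2a)$, $|D_a|=2\Omega/w$, $\zeta_a/D_a=iwZ/(2a)$, and
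\begin{equation}\label{pq}
\begin{aligned}
p_\pm&=\frac{G_{aaa}}{D_a}=\frac{8a^2+4a-1}{a(5+8a)},\\
q_\pm&=\frac{G_{a,a,-a}+G_{a,-a,-a}}{D_a}=\frac2{1-2a}\Big[1-\frac{1+2a}{4a(1+w^2)}\Big].
\end{aligned}
\end{equation}
The phase of $D_a$ is absorbed in $W_a$. Since the real parts in \eqref{pq} are positive, $|V_+|^2+|V_-|^2$ is a Lyapunov function. \qed

\medskip
We now separate the critical directions from the others. Let $u_k(\omega)=k^2/2-ik\omega$. For bounded $g$, define numbers $c_{a,l}(g)$ by requiring that the principal part of $\kappa\mu(gf_\lambda)/D(\lambda)$ at $a$ be $\sum_{l\le n_a}(-1)^{l-1}c_{a,l}(g)(\lambda-a)^{-l}$. Cauchy's formula gives $|c_{a,l}(g)|\le C\|g\|$, and $c_{a,n_a}(g)=(-1)^{n_a-1}\kappa\mu(gf_a)/D_a$. Put
\[
g^\perp=g-\sum_{a,l}c_{a,l}(g)f_a^l .
\]
Let $S_tg$ solve $\partial_tS_tg=-u_1S_tg+\kappa\mu(S_tg)$ with $S_0g=g$. Explicitly,
\begin{equation}\label{S}
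S_tg=e^{-u_1t}g+\kappa\int_0^te^{-u_1(t-s)}y(s)\,ds,
\end{equation}
where $y$ solves the Volterra equation $y=J+\kappa K*y$, with $J(t)=\mu(e^{-u_1t}g)$ and $K(t)=\mu(e^{-u_1t})$.

\begin{lemma}\label{semi}
There is $\gamma\in(0,\frac14)$ such that $\|S_tg^\perp\|\le Ce^{-\gamma t}\|g\|$ for all bounded $g$.
\end{lemma}

\begin{proof}
Choose $\gamma$ so that $\Lambda$ contains all zeros of $D$ in $\Re\lambda\ge-\gamma$. Take $J$ and $y$ for $g^\perp$. For large $\Re\lambda$, the Laplace transform of $y-J$ is $\kappa\hat K\hat J/D$, where $\hat J(\lambda)=\mu(g^\perp f_\lambda)$. By \eqref{res}, $\hat J/D$ has no poles in $\Re\lambda\ge-\gamma$. The transform also tends to $0$ as $|\Im\lambda|\to\infty$, uniformly in vertical strips. We may therefore invert it on the line $\Re\lambda=-\gamma$. There $1/D$ is bounded, and $\hat K$, $\hat J$ have $L^2$ norms at most $C$, $C\|g\|$ by Plancherel's theorem. Thus $|y(t)|\le Ce^{-\gamma t}\|g\|$, and \eqref{S} gives the claim.
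\end{proof}

\subsection{Collapsing Processes}

It\^o's formula reads, for $k\geq1$,
\begin{equation}\label{ito}
dX_k[g]=\big(-X_k[u_kg]+k\kappa\,rX_{k-1}[g]-k\kappa\,\bar rX_{k+1}[g]\big)dt+dM_k[g],
\end{equation}
where $dM_k[g]=\frac{ik}N\sum_jg(\omega_j)e^{ikx_j}dB_j$ and $X_0[g]=\mu_N(g)$.

This subsection serves both Theorem \ref{K} and Theorem \ref{tri}. For the latter we replace \eqref{scales} by $\eps=N^{-1/6}$, $T=N^{2/3}$ in the definition of $V^N$. In both cases
\begin{equation}\label{ok}
N^{-1/2}\le\eps^2,\qquad T(\eps^3+N^{-1/2})^4=o(\eps^4).
\end{equation}
Fix $L,t_0$ and define
\[
\tau=T(t_0\wedge\varsigma_L^N)\wedge\inf\Big\{t:\int_0^t|X_1[1^\perp]|^4ds\ge\eps^4\Big\}.
\]
We use the notation $O(\cdot)$ of Section \ref{tools} with this $\tau$.

\begin{lemma}\label{apriori}
For each $k\ge1$, uniformly over $\|g\|\le1$,
\[
X_k[g]=O(\eps^k+N^{-1/2}),\qquad X_1[g^\perp]=O(\eps^3+N^{-1/2}).
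\]
Moreover, $\tau=T(t_0\wedge\varsigma^N_L)$ with probability tending to $1$.
\end{lemma}

\begin{proof}
\emph{Step 1.} For $t<\tau$ we have $|A_{a,l}|\le L\eps T^{l-n}$, and so $|r|\le C\eps+|X_1[1^\perp]|$. By Cauchy-Schwarz and the definition of $\tau$,
\[
\int_0^te^{-\gamma(t-s)}|r(s)|^2ds\le C\eps^2 .
\]
Let $p\ge2$, and suppose that $\|Y(t,s)\one_{\{s<\tau\}}\|_{L^p}\le\delta e^{-\gamma(t-s)}$. Cauchy-Schwarz in $s$, followed by Minkowski's inequality in $L^{p/2}$, gives
\begin{equation}\label{key}
\Big\|\one_{\{t<\tau\}}\int_0^t|r(s)Y(t,s)|\,ds\Big\|_{L^p}\le C\eps\Big(\int_0^te^{\gamma(t-s)}\delta^2e^{-2\gamma(t-s)}ds\Big)^{1/2}\le C\eps\delta .
\end{equation}

\emph{Step 2.} Let $g_s=e^{-u_ks}g$, so that $\|g_s\|\le e^{-k^2s/2}\|g\|$. By \eqref{ito},
\begin{multline}\label{duh}
X_k[g](t)=X_k[g_t](0)+\int_0^tdM_k[g_{t-s}](s)\\+k\kappa\int_0^t\big(rX_{k-1}[g_{t-s}]-\bar rX_{k+1}[g_{t-s}]\big)(s)\,ds .
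\end{multline}
The first term is an average of bounded, centered, i.i.d.\ variables. The second is the final value of a martingale with bracket at most $C/N$. Both are therefore $O(N^{-1/2})$. Fix $p\geq2$ and set
\[
Q_k=\sup_{\|g\|\le1}\,\sup_t\|X_k[g](t)\one_{\{t<\tau\}}\|_{L^p}\le1 .
\]
By \eqref{key}, $Q_k\le C_k(N^{-1/2}+\eps Q_{k-1}+\eps Q_{k+1})$ for $k\ge1$. Induction on $j$ yields $Q_k\le C_{k,j}(N^{-1/2}+\eps^{k\wedge j})$ for all $k\ge0$. Take $j=k$.

\emph{Step 3.} Now let $g_s=S_sg^\perp$. In the same way,
\begin{multline*}
X_1[g^\perp](t)=X_1[g_t](0)+\int_0^tdM_1[g_{t-s}](s)\\+\kappa\int_0^t\big(r\,(\mu_N-\mu)(g_{t-s})-\bar rX_2[g_{t-s}]\big)(s)\,ds .
\end{multline*}
Lemma \ref{semi}, Step 2 and \eqref{key} give the second estimate.

Finally, $E\int_0^\tau|X_1[1^\perp]|^4ds=o(\eps^4)$ by \eqref{ok}. The last claim follows from Markov's inequality.
\end{proof}

\subsection{Perturbation Theory}

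We call a process $F$ \emph{negligible}, and write $F\approx0$, if $\sqrt{N/T}\,\sup_{t\le\tau}|\int_0^tF\,ds|\to0$ in probability. For both choices of scales, there are two ways to check this.
\begin{itemize}
\item[(R1)] $F=O(\delta)$ with $\delta=o((NT)^{-1/2})$.
\item[(R2)] $F$ is the drift of a process $Y$ with $Y,F=O(\eps^3)$ and variance rate $O(\eps^2/N)$.
\end{itemize}
The first is immediate. The second follows from Lemma \ref{avg}, since $\eps^3T^{1/4}=o(\sqrt{T/N})$.

Using $u_1f_a^l=f_a^{l-1}-af_a^l$ in \eqref{ito}, we obtain
\begin{align}
D_a\,dA_{a,1}&=\big(aD_aA_{a,1}+N^{-1/2}\zeta_a^Nr-\kappa\bar rX_2[f_a]\big)dt+dM_1[f_a],\label{A1}\\
dA_{a,l}&=\big(aA_{a,l}+A_{a,l-1}+O(\eps^3)\big)dt+(-1)^{l-1}D_a^{-1}dM_1[f_a^l],\quad l\ge2.\label{Al}
\end{align}
In \eqref{Al} we used Lemma \ref{apriori} and $\mu_N(f_a^l)=O(N^{-1/2})$.

In this subsection and the next the scales are \eqref{scales}. Then $(NT)^{-1/2}=\eps^3$ and $\eps^2\le1/T$. By \eqref{A1} and \eqref{Al}, for $a\in\Lambda_*$ the drift of $A_a$ is $aA_a+O(\eps/T)$. By the definition of $g^\perp$ and Lemma \ref{apriori},
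\begin{equation}\label{slave}
X_1[g]=\sum_{a\in\Lambda_*}\kappa\mu(gf_a)A_a+O(\eps/T+\eps^2).
\end{equation}

\begin{proposition}\label{pert}
For $a\in\Lambda$,
\[
e^{-at}\big(N^{-1/2}\zeta_a^Nr-\kappa\bar rX_2[f_a]\big)\approx e^{-at}\Big(\one_{\{n=1\}}N^{-1/2}\zeta_a^NA_a-\sum_{\substack{b,c,h\in\Lambda_*\\b+c-h=a}}G_{ach}A_bA_c\bar A_h\Big).
\]
\end{proposition}

\begin{proof}
By \eqref{slave} and (R1), we may replace $r$ by $\sum_{b\in\Lambda_*}A_b$ on the left.

\emph{Step 1: the linear term.} If $n\ge2$, then $N^{-1/2}\eps=o(\eps^3)$ and (R1) applies. If $n=1$, the drift of $Y=N^{-1/2}\zeta^N_ae^{-at}A_b$ is $(b-a)Y+O(\eps^3/T)$. By (R2) and (R1), $Y\approx0$ unless $b=a$.

\emph{Step 2: the corrector.} For $h\in\Lambda_*$ let $g=f_a/(u_2+a+h)=\frac12f_af_\nu$ and $Y=e^{-at}\bar A_hX_2[g]$. Recall that $\bar h=-h$. By \eqref{ito}, the drift of $Y$ is
\[
e^{-at}\bar A_h\big(-X_2[f_a]+2\kappa rX_1[g]-2\kappa\bar rX_3[g]\big)+O(\eps^3/T+1/N).
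\]
It is negligible by (R2). The term with $X_3$ is $O(\eps^4)$, and so is $1/N$. Hence, by \eqref{slave} and (R1),
\[
\kappa e^{-at}\bar A_hX_2[f_a]\approx2\kappa^2e^{-at}\bar A_hrX_1[g]\approx e^{-at}\sum_{b,c\in\Lambda_*}G_{ach}A_bA_c\bar A_h .
\]

\emph{Step 3: non-resonant terms.} The drift of $Y=e^{-at}A_bA_c\bar A_h$ is $(b+c-h-a)Y+O(\eps^3/T+\eps/N)$. By (R2) and (R1), $Y\approx0$ unless $b+c-h=a$.
\end{proof}

\subsection{Identification of the Limit and Convergence}\label{ident}

\paragraph{Proof of Theorem \ref{K}.}
\emph{Step 1: the noise.} For $t\le\tau/T$ let
\[
W_a^N(t)=\frac{\sqrt\theta}2\sqrt{\frac NT}\int_0^{Tt}e^{-as}\,dM_1[f_a](s).
\]
After $\tau/T$, continue these processes with the increments of independent complex Brownian motions. For $t\le\tau/T$,
\begin{align*}
\langle W_a^N,\overline{W_b^N}\rangle_t&=\frac{\theta}{4T}\,\mu_N(f_a\bar f_b)\int_0^{Tt}e^{(b-a)s}ds,\\
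\langle W_a^N,W_b^N\rangle_t&=-\frac\theta{4T}\int_0^{Tt}e^{-(a+b)s}X_2[f_af_b]\,ds .
\end{align*}
Since $|f_a|^2=2\Re f_a$, we have $\mu(|f_a|^2)=4/\theta$. With Lemma \ref{apriori}, the brackets converge in probability to $\one_{\{a=b\}}t$ and $0$. Their derivatives are uniformly bounded, so $W^N$ is tight.

Let $I^N$ be the integral of a deterministic real step function against the real coordinates of $W^N$. Then $\exp(iI^N+\frac12\langle I^N\rangle)$ is a bounded martingale on $[0,t_0]$, and $\zeta^N$ is known at time $0$. Taking expectations against bounded continuous functions of $\zeta^N$ shows that $(\zeta^N,W^N)$ converges in law to $(\zeta,W)$, with $W$ independent of $\zeta$.

\emph{Step 2: the equation.} The scales satisfy $\eps^{-1}T^{n-1}=\sqrt{N/T}$ and $\sqrt{NT}\,\eps^3=1$, and $\sqrt T\eps=1$ when $n=1$. In particular $V^N(0)\to0$ in probability. By \eqref{A1} and Proposition \ref{pert}, $V^N$ satisfies the integrated form of the first line of \eqref{limit}, with $(\zeta^N,W^N)$ in place of $(\zeta,W)$. The error tends to $0$ in probability, uniformly on $[0,\tau/T]$.

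For $l\ge2$, the remainder and the martingale in \eqref{Al} contribute to $V_{a,l}^N$ at most
\[
C\eps^{-1}T^{n-l}\big(\eps^3T+\sqrt{T/N}\big)=2CT^{1-l}
\]
in $L^1$, uniformly in time. This gives the second line. Lemmas \ref{apriori} and \ref{conv} prove the convergence.

\emph{Step 3: the other directions.} By \eqref{slave} and Lemma \ref{apriori}, the processes \eqref{rest}, read in the original time, are $O(N^{-c})$ for some $c>0$. Hence they collapse in mean square.

If $\mu(|\omega|^q)<\infty$, then $\max_j|\omega_j|\le N^{2/q}$ with probability tending to $1$. Take a grid of mesh $N^{-R}$ in $[0,t_0T]$, with $R>3+2/q$. By Gaussian tail bounds, with probability tending to $1$ every $x_j$ varies by at most $1/N$ on every cell. The processes \eqref{rest} then vary by at most $C/(N\eps)$ on a cell. Their maximum over the grid points before $\tau$ has $L^p$ norm at most $C_pN^{-c}(TN^R)^{1/p}$, which tends to $0$ for large $p$. \qed

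\subsection{The Tricritical Point}

\paragraph{Proof of Theorem \ref{tri}.}
Here $\eps=N^{-1/6}$ and $T=\eps^{-4}$, so $N^{-1/2}=\eps^3$ and $(NT)^{-1/2}=\eps^5$. On the support of $\mu$ we have $\omega^2=\frac18$ and
\[
f:=f_0=\tfrac83(\tfrac12+i\omega),\qquad\kappa=\tfrac34,\qquad D_0=\tfrac23,\qquad N^{-1/2}\zeta_0^N=2i\bar\omega_N .
\]
Write $A=A_0$. By Lemma \ref{apriori}, $X_1[g]=\kappa\mu(gf)A+O(\eps^3)$, and $X_3[g],X_4[g]=O(\eps^3)$. In particular $r=A+O(\eps^3)$, and \eqref{A1} becomes
\begin{equation}\label{At}
dA=\big(3i\bar\omega_NA-\tfrac98\bar rX_2[f]+O(\eps^6)\big)dt+\tfrac32\,dM_1[f].
\end{equation}

\emph{Step 1: the second mode.} We claim that
\begin{equation}\label{X2}
X_2[g]=2\kappa^2\mu(gf/u_2)A^2+O(\eps^3).
\end{equation}
By \eqref{duh} with $k=2$,
\[
X_2[g](t)=2\kappa^2\int_0^t\mu(e^{-u_2(t-s)}gf)A(s)^2ds+O(\eps^3).
\]
By \eqref{At}, $A(t)-A(s)$ has $L^p$ norm at most $C\eps^3(1+t-s)$ on $\{t<\tau\}$. So we may replace $A(s)$ by $A(t)$. Since $A(0)=O(\eps^3)$, the same bound gives $e^{-2t}A(t)^2=O(\eps^6)$, and we may extend the integral to $s\in(-\infty,t]$. This proves \eqref{X2}.

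Let $\varphi=f/u_2$. On the support of $\mu$, $\varphi=\frac49(1+4i\omega)$, and one checks that
\[
\mu(\varphi f)=0,\qquad-u_1\varphi+\kappa\mu(\varphi)=-\tfrac14\varphi,\qquad\mu(\varphi^2)=-\tfrac{16}{81},\qquad3\mu(\varphi^2/u_3)=-\tfrac{16}{81}\cdot\tfrac{20}{19}.
\]
The first identity gives $X_1[\varphi]=O(\eps^3)$ and, by \eqref{X2}, $X_2[f]=O(\eps^3)$. Consequently the drift of $A$ is $O(\eps^4)$, and $\bar rX_2[f]=\bar AX_2[f]+O(\eps^6)$.

\emph{Step 2: three correctors.} Write $F\simeq F'$ if $e^{-3i\bar\omega_Nt}(F-F')\approx0$. Terms $O(\eps^6)$ can be discarded by (R1). Apply (R2) to $e^{-3i\bar\omega_Nt}Y$, where $Y$ is successively
\[
\bar AX_2[\varphi],\qquad|A|^2X_1[\varphi],\qquad\bar A^2X_3[\varphi/u_3].
\]
In each case the derivative of the exponential, the drift of $A$ and the It\^o cross terms contribute $O(\eps^6)$. So does the term containing $(\mu_N-\mu)(\varphi)$ in the second case, and the term containing $X_4$ in the third. By \eqref{ito} and \eqref{X2}, what remains is
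\begin{align*}
\bar AX_2[f]&\simeq2\kappa|A|^2X_1[\varphi]-2\kappa\bar A^2X_3[\varphi],\\
|A|^2X_1[\varphi]&\simeq-4\kappa|A|^2\bar rX_2[\varphi]\simeq-8\kappa^3\mu(\varphi^2)|A|^4A,\\
\bar A^2X_3[\varphi]&\simeq3\kappa\bar A^2rX_2[\varphi/u_3]\simeq6\kappa^3\mu(\varphi^2/u_3)|A|^4A .
\end{align*}
Combining the three lines,
\[
\bar rX_2[f]\simeq-4\kappa^4\big(4\mu(\varphi^2)+3\mu(\varphi^2/u_3)\big)|A|^4A=\tfrac{24}{19}|A|^4A .
\]

\emph{Step 3: conclusion.} Let $\tilde V^N(t)=e^{-3i\bar\omega_NTt}V^N(t)$, which has the same modulus as $V^N$. Define $W^N$ as in Section \ref{ident}, with $e^{-3i\bar\omega_Ns}$ in place of $e^{-as}$. The same bracket computation shows that it converges to a complex Brownian motion. We have $\sqrt{N/T}=\eps^{-1}$, $T\eps^4=1$ and $\frac32\cdot\frac2{\sqrt\theta}=\sqrt6$. So \eqref{At} and Step 2 show that
\[
\tilde V^N(t)+\tfrac{27}{19}\int_0^t|\tilde V^N|^4\tilde V^N\,ds-\sqrt6\,W^N(t)
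\]
collapses. Lemma \ref{conv} applies, and the limit does not explode because $|V|^2$ is a Lyapunov function. Finally $\eps^{-1}(r-A)=O(\eps^2)$, and this difference collapses by the grid argument of Section \ref{ident}. \qed

\end{document}
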